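# A Comparison of Splendid and $K$-Theoretic Equivalences of Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treumann asked whether a derived equivalence between blocks of finite groups over $\mathbb F_q$ implies an equivalence between the corresponding blocks over the $K$-theory spectrum $KU_q$. We show that the answer is negative in general, even for blocks that are Morita equivalent over $\mathbb Z_q$, and positive for all splendid equivalences. In fact, a splendid Rickard complex of any length lifts to the $q$-adic sphere spectrum, and it induces equivalences between blocks of genuine equivariant spectra and of $p$-local Mackey algebras. In particular, the analogues of Broué's conjecture in these settings hold for all symmetric groups.

**Contents**

1. Introduction
2. The Category of Kernels
3. Splendid Equivalences
4. Blocks over $K$-Theory
5. A Comparison of Splendid Equivalences with $K$-Theoretic Equivalences

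## 1 Introduction

Let $k=\mathbb F_q$ be a finite field of characteristic $p$, and let $O=\mathbb Z_q$ be its ring of Witt vectors. Let $G$ and $H$ be finite groups, and let $b$ and $c$ be block idempotents of $OG$ and $OH$. This paper concerns two senses in which these blocks can be equivalent.

The first comes from modular representation theory. Let $X$ be a bounded complex of $(kGb,kHc)$-bimodules, with $k$-linear dual $X^\vee$. It is a *splendid Rickard complex* for $(b,c)$ if the following conditions hold.

- Each term is a summand of a permutation bimodule $kS$, where $G$ and $H$ both act freely on the finite set $S$ and the stabilizers in $G\times H$ are $p$-groups.
- There are homotopy equivalences of complexes of bimodules $X\otimes_{kH}X^\vee\simeq kGb$ and $X^\vee\otimes_{kG}X\simeq kHc$.

Broué [Bro90] conjectured that a block with abelian defect group is derived equivalent to its Brauer correspondent. Rickard's refinement [Ric96] asks for a splendid complex. For $q$ sufficiently large, the refinement is known for cyclic defect groups [Rou98], for $p$-solvable groups [HL00], and for symmetric groups [CR08, §7.1]:

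**Theorem 1.1 (Chuang–Rouquier).** *Let $q$ be sufficiently large. Two blocks of symmetric groups with isomorphic defect groups are related by a splendid Rickard complex. So are a block of a symmetric group with abelian defect group and its Brauer correspondent.*

The second sense comes from stable homotopy theory. Let $KU_q$ be the unramified extension of $p$-complete $K$-theory with $\pi_0=O$. A block $b$ determines a stable $\infty$-category $\mathrm{LMod}(KU_q[G])_b^{ft}$, consisting of the modules whose homotopy groups are finitely generated and lie in $b$. The following is asked in [Tre15, §1.11.2].

**Question 1.2 (Treumann).** *If $kGb$ and $kHc$ are derived equivalent, are $\mathrm{LMod}(KU_q[G])_b^{ft}$ and $\mathrm{LMod}(KU_q[H])_c^{ft}$ equivalent? In particular, do the complexes arising in Broué's conjecture still give equivalences over $KU_q$?*

Our approach has a parallel in [Nad24]. There, the bimodule that implements Treumann duality is obtained from a kernel in a finer equivariant category, namely equivariant $KK$-theory. The finer category has its own orbit functor, the crossed product, and the duality already holds at that level. An assembly map then identifies these orbits with homotopy orbits. Our comparison in Section 5 follows this pattern, with finite bisets in place of $C^*$-algebras.

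To see why a finer category helps, try to lift $X$ to the $q$-adic sphere spectrum $\mathbb S_q$. If $X$ has two terms, one lifts the differential and takes its cofibre. For longer complexes, such as those of Theorem 1.1, there are higher obstructions. Among ordinary bimodules they lie in Hochschild cohomology groups of the block, which are nonzero in general. Among kernels they lie in the homology of a Mackey functor applied to the complex $\mathrm{End}_{kH}(X)$. This complex is homotopy equivalent to $kGb$, so the obstruction groups vanish.

In Section 2, we introduce the kernels and their reduction modulo $p$. In Section 3, we show that $X$ lifts to a unique kernel $M$. This kernel gives an equivalence between blocks $\mathcal M(H)_c$ and $\mathcal M(G)_b$ of genuine equivariant $\mathbb S_q$-modules.

The same argument shows that splendidly equivalent blocks have derived equivalent $p$-local Mackey algebras (Corollary 3.7). Whether Broué's conjecture extends to these algebras is a question of Bouc. Rognerud [Rog15] answered it for blocks of defect one and principal blocks of $p$-nilpotent groups. Our result answers it whenever Rickard's refinement holds.

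In Section 4, we show that the first part of Question 1.2 has a negative answer (Theorem 4.3):

**Theorem 1.3.** *Let $p=2$ and let $q$ be a power of $4$. The group $G=3^{1+2}\rtimes Q_8$ has a block $b$ with $OGb\cong M_3(OQ_8)$, for which $\mathrm{LMod}(KU_q[G])_b^{ft}$ is not equivalent to $\mathrm{LMod}(KU_q[Q_8])^{ft}$.*

This block is nilpotent, so Puig's structure theorem for nilpotent blocks [Pui88] fails over $KU_q$. The last section contains our main result (Theorem 5.3), which answers the second part of the question. Here $u$ denotes the underlying module of a kernel.

**Theorem 1.4.** *Let $X$ be a splendid Rickard complex for $(b,c)$. There is an $(\mathbb S_q[G],\mathbb S_q[H])$-bimodule $\mathbf X$ with $k\otimes_{\mathbb S_q}\mathbf X\simeq X$, and a commutative square*

$$\begin{array}{ccc}
\mathcal M(H)_c&\xrightarrow{\quad M\circ-\quad}&\mathcal M(G)_b\\
\big\downarrow{\scriptstyle u}&&\big\downarrow{\scriptstyle u}\\
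\mathrm{LMod}(\mathbb S_q[H])_c&\xrightarrow{\ \mathbf X\otimes_{\mathbb S_q[H]}-\ }&\mathrm{LMod}(\mathbb S_q[G])_b
\end{array}$$

*whose horizontal arrows are equivalences. For every commutative $\mathbb S_q$-algebra $R$, and in particular for $R=KU_q$, the bimodule $\mathbf X$ induces an equivalence $\mathrm{LMod}(R[H])_c^{ft}\simeq\mathrm{LMod}(R[G])_b^{ft}$.*

We prove no new case of Broué's conjecture over $k$. Treumann also asks about the converse of the implication in Question 1.2, which we do not consider.

*Attributions: We recall that Feng, Treumann and Yuan have lifted two-term equivalences, of the kind singled out in [Tre15], to the sphere spectrum. We cite this from memory and claim no novelty in that case. The successive correction of the differential in Proposition 3.2 is the method by which Rickard [Ric96] lifts splendid complexes from $k$ to $O$. Lemma 2.2 is essentially due to Thévenaz and Webb [TW95], and Lemma 3.3 is standard deformation theory. The use of a projective space in Proposition 4.2 follows [CMNN20]. The representation used in Theorem 4.3 is the well-known one that restricts to an exceptional endotrivial module of $Q_8$.*

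## 2 The Category of Kernels

Throughout this section, $G$, $H$ and $H'$ are finite groups. We write $\mathbb S_q$ for the étale extension of the $p$-complete sphere with $\pi_0=O$. It satisfies $\pi_n(\mathbb S_q\otimes E)\cong O\otimes\pi_nE$ for every spectrum $E$. Complexes are graded homologically.

### 2.1 A stable $\infty$-category of bisets

By a *$(G,H)$-biset* we always mean a finite set with a left $G$-action and a commuting **free** right $H$-action. We regard it as a $(G\times H)$-set, and call it a *$p$-biset* if its stabilizers are $p$-groups. Thus a $(G,1)$-biset is an arbitrary finite $G$-set.

Let $\mathrm{Span}(G,H)$ be the $(2,1)$-category whose objects are the $(G,H)$-bisets, and whose morphisms from $S$ to $T$ are the finite $(G\times H)$-sets over $S\times T$. Composition is by pullback, and disjoint union is both the sum and the product.

**Definition 2.1.** A *kernel* is a product-preserving functor $\mathrm{Span}(G,H)^{op}\to\mathrm{Mod}(\mathbb S_q)$. We write $\mathcal M(G,H)$ for the stable $\infty$-category of kernels, and $\mathcal M(G)$ for $\mathcal M(G,1)$.

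The category $\mathcal M(G)$ is that of $\mathbb S_q$-modules in genuine $G$-spectra. See [Bar17] and [CMNN20, §2] for this identification and for the following formal properties.

Each biset $S$ represents a compact object $[S]$, and these objects generate $\mathcal M(G,H)$. Colimit-preserving $\mathbb S_q$-linear functors out of $\mathcal M(G,H)$ correspond to sum-preserving functors out of $\mathrm{Span}(G,H)$. The mapping spectra are

$$\mathrm{map}([S],[T])\simeq\mathbb S_q\otimes\mathsf K_{G\times H}(S\times T),\tag{2.1}$$

where $\mathsf K_\Gamma(U)$ is the connective spectrum obtained by group completing the groupoid of finite $\Gamma$-sets over $U$.

Quotients by free actions preserve pullbacks. Hence $(S,T)\mapsto S\times_HT$ induces a functor on span categories, and therefore a composition

$$\circ\colon\mathcal M(G,H)\times\mathcal M(H,H')\to\mathcal M(G,H').$$

It preserves colimits in each variable and is associative up to natural equivalence. The biset $G$ gives the unit $[G]\in\mathcal M(G,G)$.

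If $S$ and $T$ are $p$-bisets, so is $S\times_HT$. Indeed, the stabilizer of the class of $(s,t)$ is a subquotient of the product of the stabilizers of $s$ and $t$.

Let $\mathcal K(G,H)$ be the thick subcategory generated by the $p$-bisets, and let $\mathcal A(G,H)$ be the homotopy category of retracts of $p$-bisets. As before, we omit $H$ when it is trivial.

Let $P$ be the union of one copy of each transitive $p$-biset, and put $\Lambda=\mathrm{End}([P])$. This is a connective ring spectrum by (2.1). By [Lur17, Thm. 7.1.2.1], $\mathcal K(G,H)$ is the category of perfect right $\Lambda$-modules. Accordingly, $\mathcal A(G,H)$ is the category of finitely generated projective $\pi_0\Lambda$-modules.

Since $\Lambda$ is connective, an exact functor out of $\mathcal K(G,H)$ is determined by its restriction to the full subcategory of $p$-bisets. If that restriction takes values in an ordinary category, it is determined by the induced functor on homotopy categories. The same holds for functors that are exact in each of two variables. We refer to this as *determination on generators*.

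### 2.2 The reduction functor

Let $\mathcal P(G,H)$ be the category of bimodule summands of the $kS$, for $p$-bisets $S$. Linearization is the functor

$$\ell\colon\mathcal A(G,H)\to\mathcal P(G,H)$$

that sends $[S]$ to $kS$, and a span $U\to S\times T$ to the matrix $(|U_{s,t}|)$ of cardinalities of its fibres. It takes $\circ$ to $\otimes_{kH}$.

For a $p$-subgroup $L\subset G\times H$, let $m_L(U)$ be the matrix $(|U_{s,t}^L|)$, indexed by $S^L\times T^L$. Fixed points commute with pullbacks, so $m_L$ is an $O$-linear functor. For $n\geq1$, let $I_n$ be the ideal of morphisms $f$ in $\mathcal A(G,H)$ such that $m_L(f)\equiv0\pmod{p^n}$ for all $L$. Clearly $I_nI_m\subset I_{n+m}$.

**Lemma 2.2.** *The ideals $I_n$ define the $p$-adic topology on each morphism group. The functor $\ell$ is full and essentially surjective. Its kernel is $I_1$, and it is contained in the radical.*

*Proof.* A set $U$ over $S\times T$ is determined by its fibres, with their actions of the stabilizers of the points $(s,t)$. These stabilizers are $p$-groups. By Burnside's theorem on marks, the functors $m_L$ therefore embed $\mathrm{Hom}([S],[T])$ in a finitely generated free $O$-module. This gives the first claim.

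The orbits in $S\times T$ give a basis of the bimodule maps $kS\to kT$. Each basis element is the image of the inclusion of its orbit, so $\ell$ is full. Its kernel is $I_1$ because $|U^L_{s,t}|\equiv|U_{s,t}|\pmod p$.

The morphism groups are complete for the filtration by the $I_n$. Hence $I_1$ lies in the radical and idempotents lift along $\ell$. $\square$

**Lemma 2.3.** *Let $C$ be a bounded complex in $\mathcal A(G,H)$. Suppose that $\ell C$ is homotopy equivalent to a module $V$ in degree zero. Then $C$ is homotopy equivalent to an object in degree zero with linearization $V$.*

*Proof.* Both categories are Krull–Schmidt. Every bounded complex is therefore the sum of a contractible complex and a minimal one, meaning one whose differentials lie in the radical. A homotopy equivalence between minimal complexes is an isomorphism.

By Lemma 2.2, $\ell$ preserves minimality and annihilates no nonzero object. So the minimal part of $C$ is concentrated in degree zero. $\square$

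Base change along $\Lambda\to\pi_0\Lambda\to\pi_0\Lambda/I_1$ gives exact functors

$$\mathcal K(G,H)\to K^b(\mathcal A(G,H))\xrightarrow{\ \ell\ }K^b(\mathcal P(G,H)),$$

whose composite we call the *reduction* and denote by $\mathrm{red}$. The first functor is conservative, as one sees on the lowest nonzero homotopy group of a perfect module. The second is conservative by Lemma 2.3. Determination on generators gives

$$\mathrm{red}(M\circ N)\simeq\mathrm{red}(M)\otimes_{kH}\mathrm{red}(N).\tag{2.2}$$

The next result is the reason for working with kernels. It expresses every layer of $\Lambda$ through a single inner Hom functor.

**Proposition 2.4.** *There are a bi-additive functor*

$$\langle-,-\rangle\colon\mathcal A(G,H)^{op}\times\mathcal A(G,H)\to\mathcal A(G),$$

*additive functors $F_n\colon\mathcal A(G)\to\mathrm{Ab}$ for $n\geq0$, and subfunctors $J_n\subset F_0$ for $n\geq1$, together with natural isomorphisms*

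$$\ell\langle A,B\rangle\cong\mathrm{Hom}_{kH}(\ell A,\ell B),\qquad F_n\langle A,B\rangle\cong\pi_n\mathrm{map}(A,B),\qquad J_n\langle A,B\rangle\cong I_n(A,B).$$

*Here $G$ acts on $\mathrm{Hom}_{kH}$ by conjugation. Moreover, $J_n/J_{n+1}$ factors through $\ell$.*

*Proof.* It suffices to treat $p$-bisets. Put $\langle S,T\rangle=(S\times T)/H$, for the diagonal action. This is functorial in spans, which are transposed in the first variable.

Since $H$ acts freely, the projection $G\times H\to G$ maps the stabilizer of $(s,t)$ isomorphically onto the stabilizer of its class. So $\langle S,T\rangle$ has $p$-group stabilizers. Functions on $\langle S,T\rangle$ are the $H$-invariant matrices on $S\times T$, which gives the first isomorphism.

For a finite $G$-set $U$, put

$$F_n(U)=\pi_n\mathrm{map}([*],[U])=\pi_n(\mathbb S_q\otimes\mathsf K_G(U)).$$

The functor $V\mapsto V/H$ is an equivalence from $(G\times H)$-sets over $S\times T$ to $G$-sets over $\langle S,T\rangle$, with inverse given by pullback. It preserves disjoint unions. It also commutes with composition by a span on either side, because free quotients preserve pullbacks. The second isomorphism now follows from (2.1).

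Let $J_n(U)\subset F_0(U)$ consist of the elements all of whose marks are divisible by $p^n$. This is a subfunctor, since the $m_L$ are functors. For the same reason, morphisms in $I_1$ carry $J_n$ into $J_{n+1}$, so $J_n/J_{n+1}$ factors through $\ell$.

Finally, the fibre of $V$ over $(s,t)$ agrees with the fibre of $V/H$ over its class, equivariantly for the identified stabilizers. Thus $V$ and $V/H$ have the same marks, which gives the third isomorphism. $\square$

For bounded complexes $C$ and $C'$, we write $\langle C,C'\rangle$ for the total complex, with the sign conventions of a Hom complex.

## 3 Splendid Equivalences

We keep the notation of Section 2. The lifting argument needs only one property of splendid Rickard complexes, which we isolate first.

**Definition 3.1.** A bounded complex $X$ in $\mathcal P(G,H)$ is *rigid* if the complex of $kG$-modules $\mathrm{End}_{kH}(X)$ is homotopy equivalent to a module in degree zero.

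A single bimodule in $\mathcal P(G,H)$ is rigid. So is a splendid Rickard complex, because $\mathrm{End}_{kH}(X)\cong X\otimes_{kH}X^\vee\simeq kGb$, restricted to the diagonal of $G\times G$.

**Proposition 3.2.** *Let $X$ be rigid.*

1. *There is a bounded complex $C$ in $\mathcal A(G,H)$ with $\ell C\cong X$.*
2. *Let $C$ and $C'$ be bounded complexes in $\mathcal A(G,H)$ whose linearizations are homotopy equivalent to $X$. For every additive functor $F\colon\mathcal A(G)\to\mathrm{Ab}$, the homology of $F\langle C,C'\rangle$ is concentrated in degree zero.*

*Proof.* 1. By Lemma 2.2, we can lift the terms of $X$ to a graded object $C$, and its differential to an endomorphism $d$ of degree $-1$. Then $d^2\in I_1$.

Suppose that $d^2\in I_n$. The graded group $I_n(C,C)/I_{n+1}(C,C)$ is a complex under the graded commutator with $d$. By Proposition 2.4, it is obtained by applying the additive functor $J_n/J_{n+1}$ to $\mathrm{End}_{kH}(X)$. Its homology is therefore concentrated in degree zero.

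The element $d^2$ is a cycle of degree $-2$. So there is $h\in I_n$ of degree $-1$ with $d^2\equiv dh+hd$ modulo $I_{n+1}$. Since $h^2\in I_{2n}\subset I_{n+1}$, we obtain $(d-h)^2\in I_{n+1}$. The successive corrections converge by Lemma 2.2, and their limit is a differential lifting that of $X$.

2. The complex $\ell\langle C,C'\rangle$ is homotopy equivalent to $\mathrm{End}_{kH}(X)$. By Lemma 2.3, $\langle C,C'\rangle$ is homotopy equivalent to an object in degree zero. Additive functors preserve homotopy equivalences. $\square$

To pass from $\pi_0\Lambda$ to $\Lambda$, we use the following general fact. Tensor products in its statement and proof are derived.

**Lemma 3.3.** *Let $\Lambda$ be a connective ring spectrum, and put $\Lambda_n=\tau_{\leq n}\Lambda$. Let $M_0$ be a perfect $\Lambda_0$-module such that*

$$\mathrm{Ext}^{n+2}_{\Lambda_0}(M_0,M_0\otimes_{\Lambda_0}\pi_n\Lambda)=0\quad\text{for all }n\geq1.$$

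*Then $M_0\simeq M\otimes_\Lambda\Lambda_0$ for a perfect $\Lambda$-module $M$.*

*Proof.* We may assume that $M_0$ is connective. Suppose that it has been lifted to a connective $\Lambda_{n-1}$-module $M_{n-1}$.

By [Lur17, Cor. 7.4.1.28], $\Lambda_n\to\Lambda_{n-1}$ is a square-zero extension. This means that $\Lambda_n\simeq\Lambda_{n-1}\times_E\Lambda_{n-1}$, where $E=\Lambda_{n-1}\oplus\Sigma^{n+1}\pi_n\Lambda$ and the pullback is formed along two sections $d_0,d_1$ of $E\to\Lambda_{n-1}$.

The map $M_{n-1}\otimes_{d_1}E\to M_{n-1}$ has fibre $\Sigma^{n+1}M_0\otimes_{\Lambda_0}\pi_n\Lambda$. Regard this map as $\Lambda_{n-1}$-linear through $d_0$. The obstruction to a section lies in the Ext group of the statement, so a section exists. It extends to an $E$-linear map

$$\alpha\colon M_{n-1}\otimes_{d_0}E\to M_{n-1}\otimes_{d_1}E.$$

This map becomes the identity over $\Lambda_{n-1}$. Since both modules are connective, it is an equivalence.

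We next glue along $\alpha$. Let $N=(N_0,N_1,\alpha)$ consist of two connective $\Lambda_{n-1}$-modules and an equivalence of their base changes to $E$. Let $g(N)$ be the resulting fibre product, a $\Lambda_n$-module. It is connective, and $\pi_0g(N)\cong\pi_0N_0\cong\pi_0N_1$. Let $D(N)$ be the cofibre of $g(N)\otimes_{\Lambda_n}\Lambda_{n-1}\to N_0$, which is also connective.

Choose a free $\Lambda_n$-module with a map to $g(N)$ that is onto on $\pi_0$. The fibre $N'$ of the induced map of triples is again connective. Since $D$ is exact and vanishes on triples coming from free modules, $D(N)\simeq\Sigma D(N')$. Iterating shows that $D(N)=0$. So $M_n=g(M_{n-1},M_{n-1},\alpha)$ is a connective lift of $M_{n-1}$.

Put $M=\lim M_n$. The fibre of $M\to M_n$ is $(n+1)$-connective. Hence $M\otimes_\Lambda\Lambda_0\to M_0$ has arbitrarily connective fibre, and is an equivalence.

It remains to show that $M$ is perfect. Let $M_0$ have Tor-amplitude in $[0,m]$. If $m=0$, lift $M_0$ to a finitely generated projective $\Lambda$-module. This maps to $M$ by an equivalence, as can be checked over $\Lambda_0$. If $m>0$, choose a finitely generated free module mapping to $M$, surjectively on $\pi_0$. The fibre is connective and its base change has Tor-amplitude in $[0,m-1]$, so we conclude by induction. $\square$

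**Theorem 3.4.** *Every rigid complex $X$ is the reduction of an object of $\mathcal K(G,H)$, and this object is unique up to equivalence.*

*Proof.* For bounded complexes $C,C'$ in $\mathcal A(G,H)$, Proposition 2.4 gives

$$\mathrm{RHom}_{\pi_0\Lambda}(C,C'\otimes_{\pi_0\Lambda}\pi_n\Lambda)\simeq F_n\langle C,C'\rangle.\tag{3.1}$$

Take $C=C'$ as in item 1 of Proposition 3.2. By item 2, the hypothesis of Lemma 3.3 holds. This proves existence.

Let $M$ and $M'$ be two lifts, with base changes $C$ and $C'$ to $\pi_0\Lambda$. The complex $J_1\langle C,C'\rangle$ has no homology in degree $-1$. Hence a homotopy equivalence $\ell C\to\ell C'$ lifts to a chain map $C\to C'$.

The spectrum $\mathrm{map}(M,M')$ is the limit of the spectra $\mathrm{map}(M,M'\otimes_\Lambda\Lambda_n)$. By (3.1), the $n$th layer of this tower is $\Sigma^nF_n\langle C,C'\rangle$, whose homotopy is concentrated in degree $n$. So the chain map lifts to a map $M\to M'$. This is an equivalence because $\mathrm{red}$ is conservative. $\square$

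We now introduce blocks. Let $\mathcal A(G)_b$ consist of the objects of $\mathcal A(G)$ whose linearization is a $kGb$-module. Let $\mathcal M(G)_b$ be the localizing subcategory of $\mathcal M(G)$ that they generate. Every indecomposable object of $\mathcal A(G)$ lies in some $\mathcal A(G)_b$.

The bimodule $kGb$ belongs to $\mathcal P(G,G)$, since $kG$ is a summand of the permutation module induced from a diagonal Sylow $p$-subgroup. Choose $E_b\in\mathcal A(G,G)$ with $\ell E_b\cong kGb$. The fullness argument of Lemma 2.2 applies to arbitrary bisets. It provides a map $\eta\colon E_b\to[G]$ whose linearization is the inclusion $kGb\to kG$.

**Lemma 3.5.** *The functor $E_b\circ-$ takes $\mathcal A(G)$ into $\mathcal A(G)_b$. For $N\in\mathcal M(G)_b$, the map $\eta\circ N\colon E_b\circ N\to N$ is an equivalence.*

*Proof.* For $N\in\mathcal A(G)$, the linearization of $\eta\circ N$ is the inclusion $b\,\ell N\to\ell N$. By Lemma 2.2, $\ell$ reflects isomorphisms. This proves both claims for objects of $\mathcal A(G)$, and the second extends to the localizing subcategory. $\square$

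**Theorem 3.6.** *Let $X$ be a splendid Rickard complex for $(b,c)$. Let $M\in\mathcal K(G,H)$ and $M'\in\mathcal K(H,G)$ be the lifts of $X$ and $X^\vee$. Then*

$$M\circ M'\simeq E_b,\qquad M'\circ M\simeq E_c,$$

*and $M\circ-\colon\mathcal M(H)_c\to\mathcal M(G)_b$ is an equivalence with inverse $M'\circ-$.*

*Proof.* By (2.2), both $M\circ M'$ and $E_b$ reduce to the rigid complex $kGb$. They are therefore equivalent by Theorem 3.4. The same argument applies to $M'\circ M$.

For $N\in\mathcal M(H)_c$, we have

$$M\circ N\simeq M\circ M'\circ M\circ N\simeq E_b\circ(M\circ N).$$

The object $M\circ N$ lies in the localizing subcategory generated by $\mathcal A(G)$, so it lies in $\mathcal M(G)_b$ by Lemma 3.5. Likewise, $M'\circ-$ takes $\mathcal M(G)_b$ to $\mathcal M(H)_c$. By Lemma 3.5 again, both composites are equivalent to the identity. $\square$

The category $\mathcal A(G)$ is that of the finitely generated projective Mackey functors over $O$ that are projective relative to $p$-subgroups. The endomorphism algebra $\mu(G)_b$ of an additive generator of $\mathcal A(G)_b$ is, up to Morita equivalence, the block of the $p$-local Mackey algebra corresponding to $b$; see [TW95] and [Rog15].

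**Corollary 3.7.** *If there is a splendid Rickard complex for $(b,c)$, then $\mu(G)_b$ and $\mu(H)_c$ are derived equivalent. So are their reductions modulo $p$.*

*Proof.* Let $C$ and $C'$ lift $X$ and $X^\vee$ as in Proposition 3.2. By Lemmas 2.2 and 2.3, there are homotopy equivalences $C\circ C'\simeq E_b$ and $C'\circ C\simeq E_c$. As in Theorem 3.6, composition with $C$ is an $O$-linear triangle equivalence

$$K^b(\mathcal A(H)_c)\simeq K^b(\mathcal A(G)_b).$$

The same holds after dividing all morphism groups by $p$. Two rings with equivalent homotopy categories of perfect complexes are derived equivalent [Ric89]. $\square$

## 4 Blocks over $K$-Theory

Let $R$ be a commutative $\mathbb S_q$-algebra. The homotopy groups of an $R[G]$-module are $OG$-modules. We write $\mathrm{LMod}(R[G])_b$ for the full subcategory of modules on whose homotopy groups $b$ acts as the identity.

The superscript $ft$ denotes the modules of *finite type*, meaning those that are perfect over $R$. For $R=KU_q$, these are the modules whose homotopy groups are finitely generated over $O$.

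For the rest of this section, let $p=2$, let $q$ be a power of $4$, and put $R=KU_q$.

If $N$ is an $R[\Gamma]$-module of finite type and $\Gamma$ is finite, then $N^{h\Gamma}$ is of finite type. Indeed, it is the $p$-completion of $N_{h\Gamma}$ by $K(1)$-local Tate vanishing [HS96], and this completion is perfect by [Nad24, §4].

For an $R$-module $V$ of finite type, put

$$e(V)=\operatorname{rank}_O\pi_0V-\operatorname{rank}_O\pi_1V.$$

For $N$ as above, let $\chi_N$ be the virtual character of $\Gamma$ afforded by $\pi_0N\otimes\mathbb Q-\pi_1N\otimes\mathbb Q$. Both invariants are additive in cofibre sequences.

We first compute $e(N^{h\Gamma})$ for small cyclic groups. The argument compares the action of a generator on $N$ with that of a dual generator on the homotopy fixed points. These are the two actions that Takai and Treumann duality exchange.

**Lemma 4.1.** *Let $C$ be cyclic with generator $t$, and let $N$ be an $R[C]$-module of finite type with character $\chi$. Then*

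$$e(N^{hC})=\begin{cases}\tfrac12\big(\chi(1)+3\chi(t)\big)&\text{if }|C|=2,\\[2pt]\tfrac14\big(\chi(1)+3\chi(t^2)+12\chi(t)\big)&\text{if }|C|=4.\end{cases}$$

*Proof.* Both sides are additive. For $N=R[C/C']$, the left side is $|C'|$ by Atiyah's computation of the $K$-theory of $BC'$ [Ati61]. So the formulas hold for permutation modules.

The field $O[1/2]$ is unramified over $\mathbb Q_2$, so it does not contain $\sqrt{-1}$. Every irreducible representation of $C$ over this field is therefore $\pi_0\otimes\mathbb Q$ of $R$, or of the fibre of a projection $R[C/C']\to R[C/C'']$ with $[C'':C']=2$. These modules are free over $R$, have no odd homotopy, and satisfy the formulas.

Choose a finite sum $P$ of such modules and their suspensions, and a $C$-linear map $\pi_*P\to\pi_*N$ that is a rational isomorphism. This map is induced by a map of $R$-modules. Its transfer is an $R[C]$-linear map that induces $|C|$ times the same homomorphism. Replacing $N$ by the cofibre, we may assume that its homotopy groups are finite. We must then show that $e(N^{hC})=0$.

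Let $L$ be a faithful complex character of $C$, and apply $\mathrm{map}_C(-,N)$ to $S(L)_+\to S^0\to S^L$. By the Thom isomorphism, we obtain

$$\operatorname{cofib}\big(1-s\colon N^{hC}\to N^{hC}\big)\simeq\operatorname{fib}\big(1-t\colon N\to N\big),$$

where $1-s$ is the Euler class of $L$ and $s\in R^0(BC)$ is the class of a faithful character. On the right, $\pi_0$ and $\pi_1$ are finite and have the same length.

Put $V_i=\pi_i(N^{hC})\otimes\mathbb Q$, and let $v$ be the $2$-adic valuation. It follows that $1-s$ is invertible on $V_0$ and $V_1$, and that

$$v\big(\det(1-s\mid V_0)\big)=v\big(\det(1-s\mid V_1)\big).\tag{4.1}$$

If $|C|=2$, then $s=-1$ on $V_i$, and (4.1) says that $\dim V_0=\dim V_1$. This proves the first formula.

If $|C|=4$, decompose $V_i=V_i^+\oplus V_i^-$ according to the eigenvalues $\pm1$ of $s^2$. Put

$$x=\dim V_0^+-\dim V_1^+,\qquad y=\dim V_0^--\dim V_1^-.$$

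On $V_i^+$ we have $s=-1$. On $V_i^-$, the determinant of $1-s$ is $2^{\dim V_i^-/2}$. So (4.1) gives $x+y/2=0$, and hence $e(N^{hC})=x+y=-x$.

Now let $Z\subset C$ have order two, and let $\chi'$ be the character of the $R[C/Z]$-module $N'=N^{hZ}$. The first formula gives $\chi'(1)=0$.

Restriction and transfer between $N^{hC}$ and $N'$ have composites $1+s^2$ and $1+t$. They therefore identify $V_i^+$ with the $t$-invariants in $\pi_iN'\otimes\mathbb Q$. Thus $x=\chi'(t)/2$. Applying the first formula to $N'$ now gives $e(N^{hC})=3x$. Hence $x=0$, as required. $\square$

Let $Q=Q_8$, with centre $Z=\{1,z\}$. Let $t_1,t_2,t_3$ generate its three subgroups of order four. For a virtual character $\chi$ of $Q$, put

$$\varepsilon(\chi)=\tfrac18\Big(\chi(1)+3\chi(z)+12\sum_{i=1}^3\chi(t_i)\Big).$$

Let $\psi$ be the irreducible character of degree two. Then

$$\varepsilon(1)=5,\qquad\varepsilon(\lambda)=-1\ \text{ for each linear }\lambda\neq1,\qquad\varepsilon(\psi)=-\tfrac12.\tag{4.2}$$

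**Proposition 4.2.** *Every $R[Q]$-module $N$ of finite type satisfies $e(N^{hQ})=\varepsilon(\chi_N)$. In particular, the multiplicity of $\psi$ in $\chi_N$ is even.*

*Proof.* Let $Y$ be the projective line of the complex representation with character $\psi$. The trivial and tautological line bundles on $Y$ are equivariant, and they form a basis of its $K$-theory. They therefore give an equivalence $N\oplus N\simeq\mathrm{map}(Y_+,N)$ of $R[Q]$-modules.

The group $Q/Z$ acts on $Y\cong S^2$ by half-turns about three perpendicular axes. In the octahedral cell structure, the vertices form the three orbits $Q/\langle t_i\rangle$. The edges form three copies of $Q/Z$, and the faces form two. Hence

$$2e(N^{hQ})=\sum_{i=1}^3e(N^{h\langle t_i\rangle})-e(N^{hZ}).$$

Substituting Lemma 4.1 gives the formula. The last assertion follows from (4.2), since $e(N^{hQ})$ is an integer. $\square$

Let $K$ be the extraspecial group of order $27$ and exponent $3$. The group $Q\subset SL_2(\mathbb F_3)$ acts on $K$, fixing the centre and acting naturally on $K/Z(K)=\mathbb F_3^2$. Put $G=K\rtimes Q$. Let $b$ be the idempotent of a faithful character $Z(K)\to O^\times$.

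**Theorem 4.3.** *The idempotent $b$ is a block of $OG$, and $OGb\cong M_3(OQ)$. The stable $\infty$-categories $\mathrm{LMod}(KU_q[G])_b^{ft}$ and $\mathrm{LMod}(KU_q[Q])^{ft}$ are not equivalent.*

*Proof.* We have $OKb\cong M_3(O)$, and conjugation gives a homomorphism $Q\to PGL_3(O)$. The obstruction to lifting it to $GL_3(O)$ lies in $H^2(Q;O^\times)$. It is annihilated by $8$, and also by $3$, as one sees by taking determinants. So it vanishes.

The representation of $K$ thus extends to $\rho\colon G\to GL_3(O)$. Together with the projection $G\to Q$, this gives an isomorphism $OGb\cong M_3(O)\otimes OQ$. Since $OQ$ is local, $b$ is a block.

Let $\varphi$ be the character of $\rho$. The element $z$ acts nontrivially on $K/Z(K)$, so $\rho(z)\neq1$. Hence $\varphi|_Q$ is the sum of $\psi$ and a linear character. After twisting $\rho$, we may assume that $\varphi|_Q=1+\psi$.

Let $N\in\mathrm{LMod}(R[G])_b^{ft}$. We claim that $e(\mathrm{map}_{R[G]}(N,N))$ is even.

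We have $\chi_N=\varphi\Theta$ for a virtual character $\Theta$ of $Q$. Write $\Theta=\Theta'+\theta\psi$, where $\theta\in\mathbb Z$ and $\Theta'$ is a combination of linear characters, and put $a=\Theta'(1)$. Let $\sigma=\psi^2$, which is the sum of the four linear characters. Then

$$\chi_N|_Q=\Theta'+\theta\sigma+(a+\theta)\psi.$$

By Proposition 4.2, $a+\theta$ is even.

The $R[Q]$-module $\mathrm{map}_R(N,N)^{hK}$ is of finite type, and its homotopy fixed points are $\mathrm{map}_{R[G]}(N,N)$. Since the characters of $Q$ are real, its character is

$$\Theta^2=\Theta'^2+\theta^2\sigma+2a\theta\psi.$$

By (4.2), $\varepsilon$ is odd on every linear character, and $\varepsilon(\sigma)=2$. Proposition 4.2 therefore gives

$$e(\mathrm{map}_{R[G]}(N,N))\equiv a^2-a\theta\equiv0\pmod2.$$

This proves the claim.

On the other hand, the trivial $R[Q]$-module satisfies $e(\mathrm{map}_{R[Q]}(R,R))=\varepsilon(1)=5$. An equivalence preserves the homotopy groups of endomorphism spectra. The rank of a finitely generated $O$-module depends only on its underlying abelian group. So no equivalence exists. $\square$

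## 5 A Comparison of Splendid Equivalences with $K$-Theoretic Equivalences

We return to an arbitrary prime $p$ and arbitrary finite groups.

The functor $\mathrm{Span}(1,1)\to\mathrm{Mod}(\mathbb S_q)$ given by $S\mapsto\mathbb S_q\otimes\Sigma^\infty_+S$ is symmetric monoidal and preserves sums. Applying it to bisets, regarded as sets with a group action, gives a colimit-preserving functor

$$u\colon\mathcal M(G,H)\to\mathrm{Fun}(B(G\times H),\mathrm{Mod}(\mathbb S_q)).$$

We identify the target with the category of $(\mathbb S_q[G],\mathbb S_q[H])$-bimodules.

For $M\in\mathcal K(G,H)$, the bimodule $uM$ is perfect over $\mathbb S_q[H]$, because $H$ acts freely on bisets. Determination on generators gives

$$k\otimes_{\mathbb S_q}uM\simeq\mathrm{red}(M)\tag{5.1}$$

in the derived category of $k[G\times H]$.

As in [Nad24], the comparison rests on an assembly map from homotopy orbits to the orbits of the finer category.

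**Proposition 5.1.** *For $M\in\mathcal M(G,H)$ and $N\in\mathcal M(H,H')$, there is a natural equivalence of bimodules*

$$uM\otimes_{\mathbb S_q[H]}uN\to u(M\circ N).$$

*Proof.* Both sides are $\mathbb S_q$-linear and preserve colimits in each variable. It therefore suffices to construct the equivalence on span categories.

The projection $S\times T\to S\times_HT$ is equivariant for $G\times H\times H'$, where $H$ acts trivially on the target. Since $H$ acts freely on $S$, its naturality squares are pullbacks. Hence it is natural with respect to spans.

By adjunction, it induces a natural map

$$u[S]\otimes_{\mathbb S_q[H]}u[T]\simeq\big(\mathbb S_q\otimes\Sigma^\infty_+(S\times T)\big)_{hH}\to u[S\times_HT].$$

This is an equivalence, because orbits and homotopy orbits of a free action agree. $\square$

**Lemma 5.2.** *Let $R$ be a commutative $\mathbb S_q$-algebra and $N$ an $R[G]$-module. The map $uE_b\otimes_{\mathbb S_q[G]}N\to N$ induced by $\eta$ identifies the homotopy groups of its source with $b\,\pi_*N$.*

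*Proof.* The bimodule $uE_b$ is a retract of a permutation bimodule, and it is projective as a right $\mathbb S_q[G]$-module. The map $\pi_0(u\eta)$ reduces modulo $p$ to the inclusion $kGb\to kG$.

By Nakayama's lemma, the lattice $\pi_0uE_b$ lies in the block $b$ and maps isomorphically onto $OGb$. Projectivity now gives

$$\pi_*(uE_b\otimes_{\mathbb S_q[G]}N)\cong OGb\otimes_{OG}\pi_*N=b\,\pi_*N.\qquad\square$$

We can now prove Theorem 1.4.

**Theorem 5.3.** *Let $X$ be a splendid Rickard complex for $(b,c)$, let $M\in\mathcal K(G,H)$ be its lift, and put $\mathbf X=uM$. Then $k\otimes_{\mathbb S_q}\mathbf X\simeq X$. For every commutative $\mathbb S_q$-algebra $R$, the functor*

$$\mathbf X\otimes_{\mathbb S_q[H]}-\colon\mathrm{LMod}(R[H])_c\to\mathrm{LMod}(R[G])_b$$

*is an equivalence, and it restricts to an equivalence on modules of finite type. Moreover, the square*

$$\begin{array}{ccc}
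\mathcal M(H)_c&\xrightarrow{\quad M\circ-\quad}&\mathcal M(G)_b\\
\big\downarrow{\scriptstyle u}&&\big\downarrow{\scriptstyle u}\\
\mathrm{LMod}(\mathbb S_q[H])_c&\xrightarrow{\ \mathbf X\otimes_{\mathbb S_q[H]}-\ }&\mathrm{LMod}(\mathbb S_q[G])_b
\end{array}$$

*commutes up to natural equivalence, and both horizontal arrows are equivalences.*

*Proof.* The first assertion is (5.1). Let $M'$ be the lift of $X^\vee$, and put $\mathbf X'=uM'$. Theorem 3.6 and Proposition 5.1 give equivalences of bimodules

$$\mathbf X\otimes_{\mathbb S_q[H]}\mathbf X'\simeq uE_b,\qquad\mathbf X'\otimes_{\mathbb S_q[G]}\mathbf X\simeq uE_c.$$

For $N\in\mathrm{LMod}(R[H])_c$, Lemma 5.2 now yields

$$\mathbf X\otimes_{\mathbb S_q[H]}N\simeq uE_b\otimes_{\mathbb S_q[G]}\mathbf X\otimes_{\mathbb S_q[H]}N.$$

So this module lies in the block $b$. The same holds with the roles of the two groups exchanged. By Lemma 5.2 again, tensoring with $\mathbf X$ and with $\mathbf X'$ gives mutually inverse functors between the blocks. They preserve finite type, because $\mathbf X$ is perfect over $\mathbb S_q[H]$ and $\mathbf X'$ is perfect over $\mathbb S_q[G]$.

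The functor $u$ respects the blocks, by Lemmas 3.5 and 5.2 and Proposition 5.1. The square commutes by Proposition 5.1 with $H'=1$. Its upper arrow is an equivalence by Theorem 3.6. $\square$

Combining this with the splendid complexes of [CR08], [Rou98] and [HL00], we obtain the following.

**Corollary 5.4.** *Let $q$ be sufficiently large. Let $b$ be a block of $G$ with abelian defect group $D$, and let $c$ be its Brauer correspondent in $H=N_G(D)$. Suppose that $G$ is a symmetric group, or that $G$ is $p$-solvable, or that $D$ is cyclic. Then:*

1. *$\mathrm{LMod}(R[G])^{ft}_b\simeq\mathrm{LMod}(R[H])^{ft}_c$ for every commutative $\mathbb S_q$-algebra $R$, including $\mathbb S_q$ and $KU_q$;*
2. *$\mathcal M(G)_b\simeq\mathcal M(H)_c$;*
3. *the Mackey algebra blocks $\mu(G)_b$ and $\mu(H)_c$ are derived equivalent.*

*The same conclusions hold for any two blocks of symmetric groups with isomorphic defect groups.*
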